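\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The threshold for coagulation with collisional breakage]{The sharp threshold for global existence in coagulation with collision-induced breakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global weak solutions to the coagulation equation with collision-induced breakage are constructed when collisions of small particles leave fewer than two particles on average. The collision kernel may be arbitrarily singular for small volumes, and the initial condition need only have finite number and mass. The resulting lower bound on the coalescence probability does not depend on the singularity and is optimal. For the kernels $x^\zeta y^\eta+x^\eta y^\zeta$ with $\zeta\le\eta\le1$ and $\zeta+\eta<1$, power law daughter distributions with or without mass transfer, and a constant coalescence probability, a necessary and sufficient condition is found for all such initial conditions to give rise to a global solution. The critical case is included.
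\end{abstract}

\maketitle

\section{Introduction}

When two droplets or grains collide, they may merge or break into fragments. The distribution $f=f(t,x)\ge0$ of particles of volume $x>0$ then evolves according to
\begin{equation}\label{eq}
\begin{split}
\partial_tf(t,x)&=\frac12\int_0^x(EK)(x-y,y)f(t,x-y)f(t,y)\,dy\\
&\quad+\frac12\int_0^\infty\!\!\int_0^\infty b(x,y,z)\big((1-E)K\big)(y,z)f(t,y)f(t,z)\,dzdy\\
&\quad-f(t,x)\int_0^\infty K(x,y)f(t,y)\,dy,\qquad f(0)=f^{in},
\end{split}
\end{equation}
see \cite{GL1,VVF} and their references. Here $K(x,y)\ge0$ is the collision kernel, $E(x,y)\in[0,1]$ the probability of coalescence, and $b(\cdot,x,y)\ge0$ the distribution of fragments. All three are measurable and symmetric in $(x,y)$, and breakup preserves matter:
\begin{equation}\label{mass}
b(z,x,y)=0\ \text{ for }z>x+y,\qquad\int_0^{x+y}zb(z,x,y)\,dz=x+y.
\end{equation}
The usual model kernels are those for which there are $k_+\ge k_->0$ with
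\begin{equation}\label{model}
k_-\le\frac{K(x,y)}{x^\zeta y^\eta+x^\eta y^\zeta}\le k_+,\qquad\zeta\le\eta\le1,\qquad\lambda:=\zeta+\eta.
\end{equation}
Smoluchowski's kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ corresponds to $\eta=-\zeta=1/3$. The usual daughter distributions, with and without mass transfer, are
\begin{equation}\label{bnu}
\begin{split}
b_\nu(z,x,y)&=(\nu+2)z^\nu(x+y)^{-\nu-1}\one_{(0,x+y)}(z),\\
\tilde b_\nu(z,x,y)&=(\nu+2)z^\nu\left[x^{-\nu-1}\one_{(0,x)}(z)+y^{-\nu-1}\one_{(0,y)}(z)\right],
\end{split}
\end{equation}
where $\nu>-1$ throughout.

Breakage alone can destroy solutions. If $E\equiv0$, $K=x^\zeta y^\eta+x^\eta y^\zeta$, and $b=\tilde b_\nu$, then solutions have a finite lifetime for $\zeta\ge0$ and $\lambda<1$, and for $\zeta<0$ mass-conserving solutions may not exist even locally \cite{EP,GL2}. Later work on the case $E\equiv0$ treats non-integrable daughter distributions \cite{GJL}, mass transfer with $\zeta\ge0$ \cite{JG}, and product kernels \cite{Ali}.

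Enough coagulation restores global existence \cite{BG1,BG2,BGK}. For singular kernels, the strongest result we know of is due to Giri and Lauren\c cot \cite[Theorem~2.1]{GL1}. It applies when $\alpha\in(0,1/2)$,
\begin{gather}
K(x,y)\le k_1\max\{x^{-\alpha},x\}\max\{y^{-\alpha},y\},\label{GLK}\\
\int_0^{x+y}z^{-2\alpha}b(z,x,y)\,dz\le\beta_{-2\alpha}(x+y)^{-2\alpha},\label{GLb}\\
E\ge E_\alpha:=\frac{\beta_{-2\alpha}-2^{1+2\alpha}}{\beta_{-2\alpha}-1}\quad\text{on }(0,1)^2,\label{GLE}
\end{gather}
and $f^{in}$ has finite moments of order $-2\alpha$ and $1$. A uniform integrability condition on $b$ and a growth condition on $K$ are also required. Assumption \eqref{GLb} excludes $\tilde b_\nu$, as well as $b_\nu$ for $\nu\le2\alpha-1$. The problem of finding the sharp threshold for $E$ is raised in \cite[Remark~1.1]{GL1}.

We solve this problem here. The products of a collision, and their mean number, are given by
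\[
\mu_{x,y}(dz):=E(x,y)\delta_{x+y}(dz)+(1-E(x,y))b(z,x,y)\,dz,\qquad N(x,y):=\mu_{x,y}((0,\infty)).
\]
The threshold turns out to be $N=2$, whatever the singularity of $K$. Negative moments can blow up when $N<2$, so they cannot be the basis of the proof. We estimate the total number of collisions instead, with a slowly varying weight which shows that few collisions involve very small particles.

We now list our assumptions. The kernel $K$ is bounded on compact subsets of $(0,\infty)^2$ and satisfies one of two growth conditions. The first is
\begin{equation}\label{Ka}
K(x,y)\le w(x)w(y),\qquad w\text{ locally bounded on }(0,\infty),\qquad\lim_{x\to\infty}\frac{w(x)}x=0,
\end{equation}
with no restriction on $w$ near zero. The second allows linear growth:
\begin{subequations}\label{Kb}
\begin{align}
K(x,y)&\le k(x+y),&&x,y\ge1,\label{Kb1}\\
K(x,y)&\le k(1+a(x))\,y/x,&&x<1\le y,\label{Kb2}
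\end{align}
\end{subequations}
where $a\ge0$ is a measurable function, possibly zero, such that $a(x)y\le K(x,y)$ for $x<1$ and $y>0$.

Besides \eqref{mass}, we ask that there be $\beta_0\ge1$ such that, for each $R>1$,
\begin{subequations}\label{B}
\begin{gather}
\sup_{x,y>0}\int_0^\infty b(z,x,y)\,dz\le\beta_0,\qquad\lim_{\kappa\to0}\sup_{x,y>0}\int_0^{\kappa\min\{x,y,1\}}b(z,x,y)\,dz=0,\label{B1}\\
\omega_R(s):=\sup\Big\{\int_Ab(z,x,y)\,dz:\ |A|\le s,\ x,y\in[1/R,R]\Big\}\to0\quad\text{as }s\to0.\label{B2}
\end{gather}
\end{subequations}
Both $b_\nu$ and $\tilde b_\nu$ satisfy \eqref{B}, with $\beta_0=(\nu+2)/(\nu+1)$ and $\beta_0=2(\nu+2)/(\nu+1)$, respectively.

The last assumption replaces \eqref{GLE}: there are $\delta,x_0\in(0,1)$ such that
\begin{subequations}\label{N}
\begin{align}
N(x,y)&\le2-\delta,&&x,y<1,\label{N1}\\
\mu_{x,y}((0,x_0))&\le1-\delta,&&x<x_0,\ y\ge1.\label{N2}
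\end{align}
\end{subequations}

\begin{remark}\label{remN}
Condition \eqref{N} holds whenever $\sup N<2$. Indeed, \eqref{mass} gives $x+y\le2x_0+(x+y)\mu_{x,y}([x_0,\infty))$. Hence $\mu_{x,y}((0,x_0))\le\sup N-1+2x_0$ for $y\ge1$, and it suffices to take $x_0$ and $\delta$ small.
\end{remark}

The results are stated in Section~\ref{secM}. Existence, non-existence, and uniqueness are proved in Sections~\ref{secE}, \ref{secN}, and~\ref{secU}. The weight is constructed in the appendix.

\medskip
\noindent\textbf{Notation.} We write $M_\phi(g):=\int_0^\infty\phi g\,dx$ and
\[
\Delta_\phi(x,y):=\int\phi\,d\mu_{x,y}-\phi(x)-\phi(y),
\]
abbreviated to $M_m$ and $\Delta_m$ when $\phi(x)=x^m$. We set $X_m:=L^1((0,\infty),x^mdx)$, with positive cone $X_m^+$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $\iint Ggg$ stands for the integral of $G(x,y)g(x)g(y)$ over $(0,\infty)^2$.

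\section{Main results}\label{secM}

Let $f^{in}\in X_0\cap X_1^+$. A \emph{global weak solution} to \eqref{eq} is a non-negative $f\in C([0,\infty),X_0)$ such that, for all $t\ge0$ and all bounded measurable $\phi$,
\begin{gather}
M_1(f(t))\le M_1(f^{in}),\qquad\int_0^t\!\!\iint Kff\,ds<\infty,\label{def1}\\
M_\phi(f(t))=M_\phi(f^{in})+\frac12\int_0^t\!\!\iint\Delta_\phi Kff\,ds.\label{def2}
\end{gather}
It is \emph{mass-conserving} if $M_1(f)$ is constant. The integrability condition in \eqref{def1} is the one used in \cite{GL2,JG}, and the solutions built in \cite{GL1} are weak solutions in this sense.

\begin{theorem}[Existence]\label{thm1}
Assume \eqref{mass}, \eqref{B}, \eqref{N}, and either \eqref{Ka} or \eqref{Kb}. Let $f^{in}\in X_0\cap X_1^+$.
\begin{itemize}
\item[(a)] There is a global weak solution $f$ to \eqref{eq}.
\item[(b)] If \eqref{Kb1} holds, then every global weak solution is mass-conserving.
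\item[(c)] If \eqref{Kb} holds and $f^{in}\in X_2$, then $f$ can be chosen in $L^\infty_{loc}([0,\infty),X_2)$.
\end{itemize}
\end{theorem}

Let us compare with \cite[Theorem~2.1]{GL1}. The two classes of kernels considered there satisfy \eqref{Ka} and \eqref{Kb} with $a=0$, respectively, and the uniform integrability assumed there implies \eqref{B2}. Next, \eqref{GLb} gives $\int_0^sb\,dz\le\beta_{-2\alpha}(s/(x+y))^{2\alpha}$, hence \eqref{B1} and \eqref{N2}. Finally, with $q=1+2\alpha$ and $e=E_\alpha\vee0$, H\"older's inequality and \eqref{GLE} give
\[
N\le e+(1-e)\beta_{-2\alpha}^{1/q}\le\big(e+(1-e)\beta_{-2\alpha}\big)^{1/q}\le2\quad\text{on }(0,1)^2.
\]
One of the last two inequalities is strict unless $\beta_{-2\alpha}=2^q$. Apart from this single value, the hypotheses of \cite[Theorem~2.1]{GL1} therefore imply ours. Theorem~\ref{thm1} lowers the bound on $E$, removes the restriction on the singularity and the negative moment of $f^{in}$, and covers $b_\nu$ and $\tilde b_\nu$ for all $\nu>-1$.

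In the remaining statements,
\begin{equation}\label{const}
b\in\{b_\nu,\tilde b_\nu\}\quad\text{and}\quad E\in[0,1]\text{ is constant.}
\end{equation}
Then $N-2=(\beta_0-1)(E_*-E)$, where
\[
E_*:=-\nu\ \text{ if }b=b_\nu,\qquad E_*:=\frac2{\nu+3}\ \text{ if }b=\tilde b_\nu.
\]

\begin{theorem}[Threshold: model kernels]\label{thm2}
Assume \eqref{const} and \eqref{model} with $\lambda<1$. Let $f^{in}\in X_0\cap X_1^+$, $f^{in}\ne0$.
\begin{itemize}
\item[(a)] If $E>E_*$, there is a global mass-conserving weak solution.
\item[(b)] If $E=E_*$ and $\eta\ge0$, the same is true.
\item[(c)] If $E=E_*$ and $\eta<0$, a global weak solution can exist only if
\[
\int_0^\ell f^{in}(x)\,dx=O(|\log\ell|^{-1/2})\quad\text{as }\ell\to0.
\]
In particular, there is none for $f^{in}(x)=x^{-1}|\log x|^{-4/3}\one_{(0,1/2)}(x)$.
\item[(d)] If $E<E_*$, there is no global weak solution.
\end{itemize}
Thus \eqref{eq} has a global weak solution for every $f^{in}\in X_0\cap X_1^+$ if and only if either $E>E_*$, or $E=E_*$ and $\eta\ge0$.
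\end{theorem}

For $\zeta\ge0$, parts (a) and (b) are contained in \cite[Theorem~2.3]{GL1}. For $E=0$ and $b=\tilde b_\nu$, part (d) is close to the results of \cite{GL2} recalled above. The condition $\lambda<1$ is needed in (d), since no lower bound on $E$ is required when $\lambda=1$ \cite[Theorem~2.5]{GL1}. In case (c), we do not know whether initial conditions which decay fast enough near zero give rise to global solutions.

The next result concerns the whole class \eqref{GLK}. For $\alpha>0$ and $r>1$, the kernel
\[
K^{\alpha,r}(x,y):=(xy)^{-\alpha}\one_{[1/r,r]}(x/y)
\]
satisfies \eqref{GLK}, \eqref{Ka}, and \eqref{Kb1}.

\begin{theorem}[Threshold: general kernels]\label{thm3}
Assume \eqref{const} and let $\alpha>0$.
\begin{itemize}
\item[(a)] If $E\le E_*$, there is $r>1$ such that \eqref{eq} with $K=K^{\alpha,r}$ has no non-zero global weak solution.
\item[(b)] Let $b=b_\nu$, $\nu>2\alpha-1$, and $\beta_{-2\alpha}=(\nu+2)/(\nu+1-2\alpha)$. If $E<E_\alpha$, there is $r>1$ such that \eqref{eq} with $K=K^{\alpha,r}$ has no non-zero global weak solution in $L^\infty_{loc}([0,\infty),X_{-2\alpha})$.
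\end{itemize}
\end{theorem}

By Theorems~\ref{thm1} and~\ref{thm3}(a), $E>E_*$ is necessary and sufficient for global existence throughout the class of kernels of \cite[Theorem~2.1]{GL1}, for each $\alpha$ and even for smooth compactly supported data. In particular, $\delta=0$ is not allowed in \eqref{N1}. The solutions of \cite{GL1} are locally bounded in $X_{-2\alpha}$. Part (b) shows that \eqref{GLE} is exactly the condition for this extra property, which therefore cannot be kept in Theorem~\ref{thm1}. It does persist for the model kernels with $\eta\ge0$.

\begin{corollary}[Uniqueness]\label{cor}
Assume \eqref{model} with $\zeta=-\alpha\in(-1/2,0)$ and $\eta\ge0$. Let $b=b_\nu$ with $\nu>2\alpha-1$, let $E\ge-\nu$ be constant, and let $f^{in}\in X_{-2\alpha}\cap X_2^+$. Then \eqref{eq} has a unique global weak solution in $L^\infty_{loc}([0,\infty),X_{-2\alpha}\cap X_2)$, and it is mass-conserving.
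\end{corollary}

For Smoluchowski's kernel and $b=b_0$, this gives well-posedness for all $E\in[0,1]$, whereas \eqref{GLE} reads $E\ge(6-2^{5/3})/5\approx0.565$.

\section{Existence}\label{secE}

In this section we assume \eqref{mass}, \eqref{B}, and either \eqref{Ka} or \eqref{Kb}. We fix $f^{in}\in X_0\cap X_1^+$ and may suppose that $\varrho:=M_1(f^{in})>0$. The letters $c$ and $C$ denote positive constants depending only on $K$, $b$, $E$, and $f^{in}$, unless other arguments are displayed. Since $\mu_{x,y}$ is carried by $(0,x+y]$ and has first moment $x+y$,
\begin{equation}\label{sub}
\Delta_\phi(x,y)\ge\phi(x+y)-\phi(x)-\phi(y)\quad\text{if }z\mapsto\phi(z)/z\text{ is non-increasing.}
\end{equation}

For $n\ge2$, let $K_n:=K\one_{(1/n,n)^2}$. With $K_n$ in place of $K$, the gain and loss terms in \eqref{eq} are bounded quadratic maps on $X_0\cap X_1$. As in \cite[Section~3]{GL2}, we replace the gain term by its positive part and apply the Picard--Lindel\"of theorem. The local solution $f_n$ with $f_n(0)=f^{in}$ is non-negative by the variation of constants formula, so it solves the unmodified equation. It satisfies $M_1(f_n)=\varrho$ and, since $K_n\le C(n)xy$, also $\frac d{dt}M_0(f_n)\le C(n)\varrho^2$. Hence $f_n\in C^1([0,\infty),X_0\cap X_1)$.

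We set $g_n:=f_n\one_{(1/n,n)}$ and $\gamma_n:=\iint Kg_ng_n$. For bounded $\phi$,
\begin{equation}\label{wfn}
\frac d{dt}M_\phi(f_n)=\frac12\iint\Delta_\phi Kg_ng_n.
\end{equation}
By truncation, \eqref{wfn} extends to every $\phi\ge0$ such that $M_\phi(f^{in})<\infty$ and $\phi(x)+\int\phi\,d\mu_{x,y}$ is bounded on $(1/n,n)^2$.

Let $h$ be the weight given by Lemma~\ref{lemh}. The key estimate is the following: for each $T>0$,
\begin{equation}\label{key}
\sup_{t\le T}M_0(f_n(t))+\int_0^T\!\!\iint\big(1+h(x\wedge y)\big)Kg_ng_n\,dt\le C(T),\qquad n\ge2.
\end{equation}
The left-hand side is finite for each $n$, so it is enough to prove \eqref{key} for large $n$. We first show that \eqref{key} suffices for the weak $L^1$-compactness method of Stewart \cite{St}.

\subsection{Compactness}

For $R\ge1$, put $\phi_R(x):=1-e^{-x/R}$ and $\psi_R(x):=x-R\phi_R(x)$. Elementary calculus gives
\begin{equation}\label{elem}
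R\phi_R(x)\le x,\qquad x\phi_R(x)\le2\psi_R(x)\le\frac{x^2}R,\qquad x\one_{[R,\infty)}(x)\le3\psi_R(x).
\end{equation}
Moreover, $M_{\psi_R}(f^{in})\to0$ and $2R\psi_R(x)\to x^2$ as $R\to\infty$.

\begin{lemma}\label{lemtail}
Assume \eqref{Kb} and \eqref{key}. For each $T>0$ there is $R_T\ge2$ such that
\[
M_{\psi_R}(f_n(t))\le C(T)\big(M_{\psi_R}(f^{in})+R^{-1}\big),\qquad t\le T,\quad n\ge R\ge R_T.
\]
\end{lemma}

\begin{proof}
By \eqref{sub}, $\Delta_{\psi_R}=-R\Delta_{\phi_R}\le R\phi_R(x)\phi_R(y)$. Together with \eqref{Kb} and \eqref{elem}, this gives, for $x\le y$,
\[
K\Delta_{\psi_R}\le\begin{cases}K/R,&y<1,\\2k(1+a(x))\psi_R(y),&x<1\le y,\\4kx\psi_R(y),&x\ge1.\end{cases}
\]
Hence $\Psi:=M_{\psi_R}(f_n)$ satisfies
\[
\Psi'\le\frac{\gamma_n}R+C(T)(1+A_n)\Psi,\qquad A_n:=\int_0^1ag_n\,dx.
\]
The assumption on $a$ yields $A_nM_1(g_n)\le\gamma_n$, while $M_1(g_n)\ge\varrho-C(T)/n-3\Psi$. For $R_T$ large, we thus have $A_n\le2\gamma_n/\varrho$ as long as $\Psi\le\varrho/12$. During that time, Gronwall's lemma and \eqref{key} give the stated bound. For $R_T$ large, the bound is less than $\varrho/12$, so by continuity it holds on $[0,T]$.
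\end{proof}

Let $Q_R:=[1/R,R]^2$ and
\[
\tau_n(R):=\int_0^T\!\!\iint(1-\one_{Q_R})Kg_ng_n\,dt.
\]

\begin{lemma}\label{lemtight}
If \eqref{key} holds, then $\lim_{R\to\infty}\limsup_{n\to\infty}\tau_n(R)=0$ for each $T>0$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$ and $R>1/\varepsilon$. By \eqref{key}, the region $x\wedge y<\varepsilon$ contributes at most $C(T)/(1+h(\varepsilon))$. In the rest of the complement of $Q_R$, we have $x\wedge y\ge\varepsilon$ and $x\vee y>R$. Its contribution is at most
\[
C(\varepsilon)T\varrho^2\sup_{y>R}\frac{w(y)}y\qquad\text{or}\qquad C(\varepsilon)T\varrho\sup_{t\le T}\int_R^\infty yf_n(t,y)\,dy
\]
under \eqref{Ka} or \eqref{Kb}, respectively. In the second case we used $a(x)\le K(x,1)$ to get $K\le C(\varepsilon)xy$ on $[\varepsilon,\infty)^2$. Let $n\to\infty$, then $R\to\infty$ with the help of Lemma~\ref{lemtail} and \eqref{elem}, and finally $\varepsilon\to0$.
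\end{proof}

We turn to uniform integrability. A Gronwall argument on $Q_R$ would multiply the error $\tau_n(R)$ by an uncontrolled factor. We avoid it by averaging over levels.

\begin{lemma}\label{lemui}
If \eqref{key} holds, then, for each $T>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{t\le T}\int_0^\infty(f_n(t,x)-L)_+\,dx=0.
\]
\end{lemma}

\begin{proof}
Let $L>1$, $\Lambda\in[L,L^2]$, and $S=S(t,\Lambda):=\{x:f_n(t,x)>\Lambda\}$. For a.e.\ $t$, the chain rule gives
\[
\frac d{dt}\int(f_n-\Lambda)_+\,dx=\int_S\partial_tf_n\,dx=\frac12\iint\Delta_{\one_S}Kg_ng_n.
\]
Outside $Q_R$ we use $\Delta_{\one_S}\le\beta_0$. On $Q_R$ we keep one loss term. Since $|S|\le C(T)/L$,
\[
\Delta_{\one_S}(x,y)\le\one_S(x+y)(1-\one_S(x))+\omega_R(C(T)/L).
\]
As $f_n\le\Lambda$ outside $S$,
\[
\iint\one_S(x+y)(1-\one_S(x))f_nf_n\le\Lambda|S|M_0(f_n).
\]
Therefore, for $t\le T$,
\begin{align*}
\int(f_n(t)-L^2)_+\,dx&\le\int(f^{in}-L)_+\,dx+\beta_0\tau_n(R)+C(T)\omega_R(C(T)/L)\\
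&\quad+C(T,R)\int_0^T\Lambda|S(s,\Lambda)|\,ds.
\end{align*}
We average with respect to the probability measure $d\Lambda/(\Lambda\log L)$ on $[L,L^2]$. Since $\int_0^\infty|S(s,\Lambda)|\,d\Lambda=M_0(f_n(s))$, the last term becomes at most $C(T,R)/\log L$. Now let $n\to\infty$, $L\to\infty$, and $R\to\infty$, in this order, and use \eqref{B2} and Lemma~\ref{lemtight}.
\end{proof}

\begin{proposition}\label{propc}
If \eqref{key} holds, there are a global weak solution $f$ and a subsequence along which $f_n(t)\rightharpoonup f(t)$ in $X_0$ for all $t\ge0$. If in addition \eqref{Kb} holds and $f^{in}\in X_2$, then $f\in L^\infty_{loc}([0,\infty),X_2)$.
\end{proposition}

\begin{proof}
For each $t$, the sequence $(f_n(t))$ is relatively weakly compact in $X_0$ by Lemma~\ref{lemui}, the identity $M_1(f_n)=\varrho$, and the Dunford--Pettis theorem. By \eqref{wfn},
\[
\|f_n(t)-f_n(s)\|_{X_0}\le(\beta_0+2)\tau_n(R)+C(T,R)|t-s|,\qquad s,t\le T.
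\]
In view of Lemma~\ref{lemtight}, a subsequence converging weakly at rational times does so at all times, and its limit $f$ lies in $C([0,\infty),X_0)$. Clearly $f\ge0$ and $M_1(f)\le\varrho$.

Let $G$ be bounded and measurable on $(0,\infty)^2$. The functions $\int G(\cdot,y)f_n(t,y)\,dy$ converge pointwise and boundedly. Egorov's theorem and weak compactness then give $\iint Gf_nf_n\to\iint Gff$ for each $t$, boundedly on $[0,T]$. Now $K_n=K$ on $Q_R$ for $n>R$. Taking $G=K\one_{Q_R}$ and letting $R\to\infty$, we obtain \eqref{def1} from \eqref{key}. Taking $G=\Delta_\phi K\one_{Q_R}$ and using Lemma~\ref{lemtight}, we obtain \eqref{def2} from \eqref{wfn}.

Under \eqref{Kb}, the bound of Lemma~\ref{lemtail} passes to $f$. Multiplying it by $2R$ and using Fatou's lemma gives $M_2(f(t))\le C(T)(M_2(f^{in})+2)$ for $t\le T$.
\end{proof}

As for pure coagulation \cite{BC,BGL}, mass conservation is a property of all weak solutions.

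\begin{lemma}\label{lemmc}
Assume \eqref{Kb1}. Every global weak solution $f$ is mass-conserving and satisfies $\int_0^T\!\iint(x\wedge y)Kff\,dt<\infty$ for all $T>0$.
\end{lemma}

\begin{proof}
The integrability follows from \eqref{def1} and $(x\wedge y)K\le K+2kxy$. For $\phi(x)=x\wedge R$, \eqref{sub} gives $\Delta_\phi\ge-(x\wedge y)\one_{\{x+y>R\}}$. Letting $R\to\infty$ in \eqref{def2} yields $M_1(f(t))\ge\varrho$. The reverse inequality is part of \eqref{def1}.
\end{proof}

\subsection{Existence: $N<2$}

\begin{lemma}\label{lemsub}
Assumption \eqref{N} implies \eqref{key}.
\end{lemma}

\begin{proof}
Let $x\le y$ and $m:=x\wedge1$. By Lemma~\ref{lemh},
\begin{equation}\label{hh}
h(z)\le h(x)+h(z/m),\qquad\int h(z/m)\,\mu_{x,y}(dz)\le1.
\end{equation}
Set $\kappa:=\delta/4$, $A:=(2+2h(\kappa))/\delta$, and $\Phi:=A+h$.

\smallskip\noindent\textbf{Case 1: $y<1$.} From $x+y\le2\kappa y+(x+y)\mu_{x,y}([\kappa y,\infty))$ we get $\mu_{x,y}([\kappa y,\infty))\ge1-\delta/2$. For $z\ge\kappa y$ we have $h(z)\le h(\kappa)+h(y)$. Hence, for all $z$,
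\[
h(z)\le h(x)+h(z/m)+h(\kappa)-(h(x)-h(y))\one_{[\kappa y,\infty)}(z).
\]
Integrating and using \eqref{N1} and $h(x)\ge h(y)$, we find
\[
\int h\,d\mu_{x,y}\le\Big(1-\frac\delta2\Big)(h(x)+h(y))+1+2h(\kappa).
\]
Thus $\Delta_\Phi=A(N-2)+\Delta_h\le-1-\delta h(x)/2$.

\smallskip\noindent\textbf{Case 2: $x<x_0$ and $y\ge1$.} By \eqref{N2} and \eqref{hh},
\[
\int\Phi\,d\mu_{x,y}\le\beta_0(A+h(x_0))+(1-\delta)h(x)+1.
\]
So $\Delta_\Phi\le C-\delta h(x)$. Since $h(0+)=\infty$, there is $\varepsilon\in(0,x_0)$ such that $\Delta_\Phi\le-1-\delta h(x)/2$ for $x<\varepsilon$.

\smallskip\noindent\textbf{Case 3: $x\ge\varepsilon$.} By \eqref{hh}, $\Delta_\Phi\le\beta_0(A+h(\varepsilon))+1$.

\smallskip
Altogether, $\Delta_\Phi\le-\frac\delta2(1+h(x\wedge y))+C\one_{[\varepsilon,\infty)^2}$. As $K\le Cxy$ on $[\varepsilon,\infty)^2$, \eqref{wfn} gives
\[
\frac d{dt}M_\Phi(f_n)+\frac\delta4\iint\big(1+h(x\wedge y)\big)Kg_ng_n\le C\varrho^2.
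\]
Integration in time yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Combine Lemma~\ref{lemsub}, Proposition~\ref{propc}, and Lemma~\ref{lemmc}.
\end{proof}

\subsection{Existence: model kernels}

We now assume \eqref{const} and \eqref{model} with $\lambda<1$. Then
\begin{equation}\label{two}
K(x,y)\ge cx^\zeta y^\eta\ \text{ for all }x,y,\qquad K(x,y)\le Cx^\zeta y^\eta\ \text{ for }x\le y,
\end{equation}
and \eqref{Kb1} holds. If $\eta<1$, then \eqref{Ka} holds with $w=C(x^\zeta+x^\eta)$. If $\eta=1$, then \eqref{Kb} holds with $a=cx^\zeta$.

\begin{lemma}\label{lemcrit}
If $\eta\ge0$ and $E_*\le E<1$, then \eqref{key} holds and $\int_0^TM_\zeta(g_n)\,dt\le C(T)$.
\end{lemma}

\begin{proof}
Since $N\le2$, we have $M_0(f_n)\le M_0(f^{in})$, and hence $M_\eta(f_n)\le C$. We first check that
\begin{equation}\label{dh}
\Delta_h(x,y)\le C-c|h(x)-h(y)|.
\end{equation}
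Let $x\le y$, and recall that $h(uv)\le h(v)+|\log u|$. If $b=b_\nu$, then $\int h\,d\mu_{x,y}\le Nh(y)+C$, which gives \eqref{dh}. If $b=\tilde b_\nu$, then
\[
\int h\,d\mu_{x,y}\le Eh(y)+\frac{N-E}2(h(x)+h(y))+C,
\]
which gives \eqref{dh} with $c=E/2\ge E_*/2>0$.

If $\zeta\ge0$, then $M_\zeta(f_n)$ and $\gamma_n$ are bounded. So $M_h(f_n)\le C(T)$ by \eqref{dh}, and \eqref{key} follows from \eqref{two}. From now on, $\zeta<0$.

\smallskip\noindent\textbf{Step 1: particles of moderate size persist.} For $u\in(0,1)$, the binomial series of $1-(1-\phi_R(v))^u$ shows that
\[
\phi_R(uv)\ge u\phi_R(v)+\tfrac12u(1-u)\phi_R(v)^2.
\]
Integrating against $(\nu+2)u^\nu du$, we obtain for both choices of $b$, and all $x,y$,
\[
\Delta_{\phi_R}(x,y)\ge\frac{1-E}{2(\nu+3)}\phi_R(y)^2-\phi_R(x)\phi_R(y).
\]
With $\Psi:=M_{\psi_R}(f_n)$ and $I:=\int y^\eta\phi_Rg_n\,dy$, it follows that
\[
\Psi'\le CM_{1+\zeta}(g_n)I-cRM_\zeta(g_n)\int y^\eta\phi_R^2g_n\,dy.
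\]
As long as $\Psi\le\varrho/4$, and for $n$ large in terms of $R$,
\begin{equation}\label{low}
R\int\phi_Rg_n\,dy\ge\varrho-\Psi-\frac{M_0(f^{in})+R\varrho}n\ge\frac\varrho2.
\end{equation}
The functions $y^\eta\phi_R$ and $\phi_R$ are non-decreasing. Chebyshev's integral inequality and \eqref{low} thus give $R\int y^\eta\phi_R^2g_n\,dy\ge\varrho I/(2M_0(f^{in}))$. Next, $Cx^{1+\zeta}-cx^\zeta\le C'x$ because $\zeta<0$, and $I\le\varrho/R+2\Psi$ by \eqref{elem}. Therefore
\[
\Psi'\le\big(CM_{1+\zeta}(g_n)-cM_\zeta(g_n)\big)I\le C(\Psi+R^{-1}),
\]
with $C$ independent of $R$ and $n$. By Gronwall's lemma and continuity, there is $R=R(T)$ such that \eqref{low} holds on $[0,T]$ for all large $n$. Put $\varepsilon:=\varrho/(4M_0(f^{in}))$. Since $R\phi_R(y)\le y\wedge R\le R^{1-\eta}y^\eta$, we conclude that
\begin{equation}\label{low2}
\int_\varepsilon^\infty y^\eta g_n(t,y)\,dy\ge\frac\varrho4R^{\eta-1},\qquad t\le T.
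\end{equation}

\smallskip\noindent\textbf{Step 2: they remove the small ones.} By \eqref{two}, \eqref{dh}, and \eqref{low2},
\begin{align*}
\frac d{dt}M_h(f_n)&\le CM_\zeta(g_n)-c(T)\int(h(x)-h(\varepsilon))_+x^\zeta g_n\,dx\\
&\le C(T)-\frac{c(T)}2\int(1+h(x))x^\zeta g_n\,dx.
\end{align*}
The second line uses $h(0+)=\infty$ and the bound on $M_0(f_n)$. Hence
\[
\int_0^T\!\!\int(1+h(x))x^\zeta g_n\,dxdt\le C(T).
\]
Both claims follow, by \eqref{two} and the bound on $M_\eta(f_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a) and (b)]
Part (a) follows from Theorem~\ref{thm1} and Remark~\ref{remN}. As $E_*<1$, part (b) follows from Lemma~\ref{lemcrit}, Proposition~\ref{propc}, and Lemma~\ref{lemmc}.
\end{proof}

\section{Non-existence}\label{secN}

In this section \eqref{const} holds with $E<1$, and $K$ is one of the kernels of Theorems~\ref{thm2} and~\ref{thm3}. We suppose that $f$ is a non-zero global weak solution and write $M_m$ for $M_m(f(t))$. By Lemma~\ref{lemmc}, $M_1\equiv\varrho>0$.

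For $m>-\nu-1$, set $c_m:=(1-E)(1-m)/(\nu+1+m)$. A direct computation gives
\begin{equation}\label{dm}
\Delta_m(x,y)=\begin{cases}(1+c_m)(x+y)^m-x^m-y^m,&b=b_\nu,\\E[(x+y)^m-x^m-y^m]+c_m(x^m+y^m),&b=\tilde b_\nu.\end{cases}
\end{equation}
In both cases,
\begin{equation}\label{dmlow}
\Delta_m(x,y)\ge c_m(x\vee y)^m-(x\wedge y)^m,\qquad m\in(0,1).
\end{equation}

\begin{lemma}\label{lemmom}
For $m\in[0,1)$, $M_m$ is locally absolutely continuous and $M_m'=\frac12\iint\Delta_mKff$ a.e.
\end{lemma}

\begin{proof}
The case $m=0$ is \eqref{def2}. For $m>0$, take $\phi=(x\wedge R)^m$ in \eqref{def2}. By \eqref{sub}, $\Delta_\phi\ge-(x\wedge y)^m$, which is integrable against $Kff$ on $(0,T)\times(0,\infty)^2$ by Lemma~\ref{lemmc}. Fatou's lemma and \eqref{dmlow} show that $(x\vee y)^m$ is integrable as well. Since $|\Delta_\phi|\le C(x\vee y)^m$, we may let $R\to\infty$ by dominated convergence.
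\end{proof}

\subsection{Non-existence: model kernels}

\begin{proof}[Proof of Theorem~\ref{thm2}(d)]
Here $N>2$, so that
\begin{equation}\label{m0}
cM_\zeta M_\eta\le M_0'\le CM_\zeta M_\eta.
\end{equation}
In particular, $M_\zeta$ is finite a.e. We shall prove that
\begin{equation}\label{goal}
M_\zeta M_\eta\ge cM_0^{2-\lambda}.
\end{equation}
As $\lambda<1$, \eqref{m0} and \eqref{goal} force $M_0$ to blow up in finite time, a contradiction. We repeatedly use the convexity of $m\mapsto\log M_m$.

For $m\le0$, convexity gives $M_m\ge\varrho^mM_0^{1-m}$. This proves \eqref{goal} when $\eta=1$, since then $\zeta<0$. It also proves \eqref{goal} when $\lambda\le0$, since $M_\zeta M_\eta\ge M_{\lambda/2}^2$. We are left with $\lambda,\eta\in(0,1)$, where we need a reverse H\"older inequality.

By \eqref{dm}, $\Delta_p/(x\vee y)^p$ is at least $c_p-1$ if $b=b_\nu$, and at least $c_p\wedge(2c_p-E)$ if $b=\tilde b_\nu$. Since $N>2$, these numbers are positive for small $p>0$. Fix such a $p$ with $p\le\min\{\eta,1-\eta,1-\lambda\}$, and set $P:=M_p^{1/(1-p)}$. By Lemma~\ref{lemmom} and \eqref{two},
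\begin{equation}\label{P}
P'\ge cP^pM_\zeta M_{\eta+p}.
\end{equation}
Convexity and $M_1=\varrho$ give, with constants depending also on $m$,
\begin{equation}\label{hold}
M_m\le CP^{1-m}\ \text{ for }m\in[p,1],\qquad M_m\ge cP^{1-m}\ \text{ for }m\le p.
\end{equation}

Let $m\in(0,1)$ and $\kappa:=(c_m/2)^{1/m}$. For $x\le y$, \eqref{dmlow} implies $\Delta_m\ge\frac12c_my^m-x^m\one_{\{x\ge\kappa y\}}$, and $K\le Cy^\lambda$ when $\kappa y\le x\le y$. Hence
\[
M_m'\ge cM_\zeta M_{\eta+m}-CM_mM_\lambda.
\]
Applying this with $m=\eta$ and $m=1-\eta$, we get
\begin{equation}\label{prod}
(M_\eta M_{1-\eta})'\ge c\varrho M_\zeta M_\eta-CM_\eta M_{1-\eta}M_\lambda.
\end{equation}
The triples $(\zeta,\eta+p,1-p)$ and $(\eta,1-\eta,\lambda)$ have the same sum, and the entries of the second lie in $[\zeta,1-p]$. So the first majorizes the second. Karamata's inequality, \eqref{hold}, and \eqref{P} then give
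\[
M_\eta M_{1-\eta}M_\lambda\le M_\zeta M_{\eta+p}M_{1-p}\le CP'.
\]
Together with \eqref{m0} and \eqref{prod}, this yields $cM_0'\le(M_\eta M_{1-\eta}+CP)'$. Now $M_\eta M_{1-\eta}\le CP$ by \eqref{hold}, and $P\ge P(0)>0$. After integration,
\[
M_0(t)\le CP(t),\qquad t\ge0.
\]
It follows that $M_m\ge cM_0^{1-m}$ for each $m\le1$. For $m\le p$ this comes from \eqref{hold}, and for $m>p$ from $M_m\ge M_p^{m/p}M_0^{1-m/p}$. Taking $m=\zeta$ and $m=\eta$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
Here $N=2$, so $M_0$ is constant. Let $F(t,L):=\int_0^Lf(t,x)\,dx$. The function $\Delta_{\one_{(0,L)}}$ vanishes for $x+y<L$ and is at least $-2$ elsewhere. If $x\le y$ and $x+y\ge L$, then $K\le Cx^\zeta L^\eta$ because $\eta<0$. Hence $\partial_tF\ge-CL^\eta M_\zeta$.

Let $s\in(0,M_0]$. If $F(t,L)>s$, then $L^\eta\le M_\eta/s$. Therefore
\[
\int_0^\infty\one_{\{F(t,L)>s\}}L^\eta\,\frac{dL}L\le\frac{M_\eta}{|\eta|s}.
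\]
Integrating $\partial_t(F-s)_+\ge-C\one_{\{F>s\}}L^\eta M_\zeta$ with respect to $dt\,dL/L$, we obtain
\[
\int_0^1(F(0,L)-s)_+\frac{dL}L\le\int_0^1F(T,L)\frac{dL}L+\frac Cs\int_0^TM_\zeta M_\eta\,dt.
\]
The last integral is finite by \eqref{def1}. In particular, we may fix $T>0$ with $M_\zeta(f(T))<\infty$. Since $F(T,L)\le L^{|\zeta|}M_\zeta(f(T))$, the right-hand side is at most $C(f)/s$. For $\ell\in(0,1)$ with $F(0,\ell)>0$, choose $s=F(0,\ell)/2$. The left-hand side is then at least $s|\log\ell|$, so $F(0,\ell)^2|\log\ell|\le4C(f)$.
\end{proof}

\subsection{Non-existence: kernels supported near the diagonal}

The decomposition into geometric cells used below is familiar from proofs of gelation, see for instance \cite{Je}.

\begin{lemma}\label{lemcell}
Let $K=K^{\alpha,r}$, $l\le0$, and $\sigma:=l+\alpha-m/2>0$. If $M_l$ is finite and non-decreasing in time, then $\iint(xy)^{m/2}Kff\ge c(l,m)M_l^2$ for all $t\ge0$.
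\end{lemma}

\begin{proof}
Choose $R$ with $\varrho R^{l-1}\le M_l(f^{in})/2$. Let $u_j$ be the integral of $x^{m/2-\alpha}f$ over $(Rr^{-j-1},Rr^{-j}]$, $j\ge0$. By the Cauchy--Schwarz inequality,
\[
\frac{M_l}2\le\int_0^Rx^lf\,dx\le\sum_{j\ge0}(Rr^{-j})^\sigma u_j\le C(l,m)\Big(\sum_{j\ge0}u_j^2\Big)^{1/2}.
\]
Since $K=(xy)^{-\alpha}$ when $x$ and $y$ lie in the same cell, $\sum u_j^2\le\iint(xy)^{m/2}Kff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By \eqref{dm}, $\Delta_m$ is continuous and homogeneous of degree $m$. Thus, if $\Delta_m(1,1)\ne0$ and $r$ is close to $1$, then on the support of $K^{\alpha,r}$ it has constant sign and $|\Delta_m|\ge c(xy)^{m/2}$. This choice of $r$ does not depend on $f$.

(a) If $E<E_*$, Lemmas~\ref{lemmom} and~\ref{lemcell} with $l=m=0$ give $M_0'\ge cM_0^2$, so $M_0$ blows up. If $E=E_*$, then $M_0$ is constant, and $\mu_{1,1}/2$ is a probability measure with mean $1$ which is not a Dirac mass. Fix $m\in(0,1\wedge2\alpha)$. By Jensen's inequality, $\Delta_m(1,1)<0$. For $r$ close to $1$, the same lemmas with $l=0$ give $M_m'\le-cM_0^2$. Then $M_m$ becomes negative, which is absurd.

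(b) The condition $E<E_\alpha$ means that $\Delta_{-2\alpha}(1,1)>0$. Choose $m\in(-2\alpha,0)$ with $\Delta_m(1,1)>0$, and then $r$ close to $1$. Suppose that $M_{-2\alpha}$ is locally bounded. Then so are $M_m$ and $\iint(xy)^{m/2}Kff\le M_{m/2-\alpha}^2$. For $\phi=x^m\wedge j$ we have $|\Delta_\phi|\le C(xy)^{m/2}$ on the support of $K$. Letting $j\to\infty$ in \eqref{def2} gives
\[
M_m'=\frac12\iint\Delta_mKff\ge c\iint(xy)^{m/2}Kff.
\]
Lemma~\ref{lemcell} with $l=m$ yields $M_m'\ge cM_m^2$, which contradicts the local boundedness of $M_m$.
\end{proof}

\section{Uniqueness}\label{secU}

We use the following case of \cite[Theorem~2.6]{GL1}. Let $K$ satisfy \eqref{GLK} and \eqref{Kb1} with $\alpha\in(0,1/2)$, let $b=b_\nu$ with $\nu>2\alpha-1$, and let $E$ be arbitrary. Then each $f^{in}\in X_{-2\alpha}\cap X_2^+$ gives rise to at most one mass-conserving weak solution which is weakly continuous in $X_{-\alpha}\cap X_1$ and locally bounded in $X_{-2\alpha}\cap X_2$.

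\begin{proof}[Proof of Corollary~\ref{cor}]
A weak solution which is locally bounded in $X_{-2\alpha}\cap X_2$ is continuous in $X_{-\alpha}\cap X_1$ by interpolation, and mass-conserving by Lemma~\ref{lemmc}. Uniqueness follows.

For $E=1$, existence is contained in \cite[Theorem~2.1]{GL1}. Let $E<1$. Since \eqref{Kb} holds with $a=0$, Lemma~\ref{lemcrit} and Proposition~\ref{propc} provide a solution which is locally bounded in $X_2$. For $x\le y$, \eqref{dm} gives
\[
\Delta_{-2\alpha}(x,y)\le Cy^{-2\alpha}-x^{-2\alpha}\le Cx^{-2\alpha}\one_{\{x\ge cy\}},
\]
and $K\le Cy^\lambda\le C(y^\zeta+y)$ when $cy\le x\le y$. Hence, by \eqref{wfn},
\[
\frac d{dt}M_{-2\alpha}(f_n)\le C\big(M_\zeta(g_n)+\varrho\big)M_{-2\alpha}(f_n).
\]
Lemma~\ref{lemcrit} and Gronwall's lemma bound $M_{-2\alpha}(f_n)$ on $[0,T]$ uniformly in $n$. This bound passes to the weak limit.
\end{proof}

\appendix
\section{A slowly varying weight}

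The next lemma is of de la Vall\'ee Poussin type. The idea of gaining a weight near zero in this way is taken from \cite[Lemma~A.1]{GL1}. Here the weight must also be subadditive under multiplication and adapted to $b$.

\begin{lemma}\label{lemh}
Let $f^{in}\in X_0^+$ and assume \eqref{B1}. There is a non-increasing function $h\ge0$ on $(0,\infty)$ such that $h(0+)=\infty$, $M_h(f^{in})\le1$, and, for all $x,y>0$,
\[
h(x)\le\log_+\frac1x,\qquad h(xy)\le h(x)+h(y),\qquad\int_0^\infty h\Big(\frac z{\min\{x,y,1\}}\Big)b(z,x,y)\,dz\le1.
\]
\end{lemma}

\begin{proof}
For $s>0$, let $h_s(x):=1\wedge(s^{-1}\log_+(1/x))$. This function is non-increasing, with $h_s(0+)=1$ and $h_s(xy)\le h_s(x)+h_s(y)$. By dominated convergence, $M_{h_s}(f^{in})\to0$ as $s\to\infty$. With $m=\min\{x,y,1\}$ and any $\kappa\in(0,1)$,
\[
\int_0^\infty h_s(z/m)b(z,x,y)\,dz\le\int_0^{\kappa m}b(z,x,y)\,dz+\frac{\beta_0|\log\kappa|}s.
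\]
By \eqref{B1}, the left-hand side also tends to zero as $s\to\infty$, uniformly in $(x,y)$. Choose $s_j\ge2^j$ such that both quantities are at most $2^{-j}$ for $s=s_j$. Then $h:=\sum_{j\ge1}h_{s_j}$ has all the required properties.
\end{proof}

\end{document}
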